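\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue!50!black,citecolor=green!50!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\TPbar}{\overline{\mathbb{TP}}{}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hilb}[2]{\operatorname{Hilb}_{#2}(#1)}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Trop}{Trop}

\newcommand{\defn}[1]{{\bfseries\upshape #1}}
\newenvironment{thm*}[1]{\par\vspace{0.2cm}{\bf Theorem #1:} \itshape}{\par\vspace{0.2cm}}

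\begin{document}

\title{On the Parameter Spaces of Tropicalized Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for families of tropical varieties: the tropicalizations of an irreducible $b$-dimensional family of projective varieties form a polyhedral complex of pure dimension $b$, connected through codimension one. The members may have any dimension, degree and singularities. A very general point of the complex has only finitely many lifts, up to isometry.

The same holds for families of schemes, once tropical varieties are marked with their monomial initial ideals. We deduce a statement expected by Alessandrini and Nesci: in a suitable embedding, the tropicalization of every Hilbert scheme contains a unique closed subpolyhedron parametrizing the marked tropical varieties bijectively.

We end with examples. One of them shows that the Pl\"ucker embedding does not always have this property.
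\end{abstract}

\maketitle

\section{Introduction}

In \cite{AN} Alessandrini and Nesci proved that the tropicalization of a projective scheme depends only on the tropicalization of its Hilbert point. This gives a map from the tropicalized Hilbert scheme onto a set of tropical varieties. For the Grassmannian the map is a bijection \cite{SS}, but already for plane conics it collapses regions of maximal dimension.

Two questions arise. The first is how much of a family survives tropicalization. The second is whether the redundancy can be removed. For hypersurfaces, Alessandrini and Nesci found a unique subpolyhedron that parametrizes weighted tropical hypersurfaces bijectively. They expected such a subpolyhedron for every Hilbert scheme, with the weights replaced by an extra structure still to be found.

We answer both questions. Let $\K$ be an algebraically closed field with a valuation onto $\R$. Our first result says that tropicalization never loses a parameter.

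\begin{thm*}{\ref{thm:families}}
Let $B$ be an irreducible closed subvariety of dimension $b$ of a Chow variety of $\K\PP^n$, whose general member has no component in a coordinate hyperplane. The weighted tropicalizations of the members of $B^\circ$ form a polyhedral complex of pure dimension $b$, connected through codimension one. The same holds for an irreducible closed subvariety of a Hilbert scheme and its marked tropicalizations.
\end{thm*}

Here $B^\circ$ is the dense open subset of $B$ on which no coordinate vanishes unless it vanishes on all of $B$. The coordinates on the complex come from the concave hull of the tropicalized Chow form or Hilbert point. For a family of single points, the statement is the theorem of Bieri and Groves \cite{BG} together with the connectedness theorem of \cite{BJSST,CP}.

The \defn{marked tropicalization} $M(V)$ of a scheme $V$ is its Gr\"obner complex, with each open chamber labelled by the corresponding monomial scheme. This is a finite combinatorial object. We show that it determines the tropical variety and its weights, and for hypersurfaces it contains nothing more. It is the extra structure that answers the second question.

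\begin{thm*}{\ref{thm:main}}
Suppose that the residue field of $\K$ is not algebraic over its prime field. Every Hilbert scheme $\hilb{p}{n}$ has a projective embedding $\iota$, by explicit forms in the Pl\"ucker coordinates, that fits in a commutative diagram
\[
\begin{tikzpicture}
 \node (H) at (0,1.5) {$\hilb{p}{n}$};
 \node (V) at (6,1.5) {$\{V\subset\K\PP^n \mid V \mbox{ has Hilbert polynomial } p\}$};
 \node (TH) at (0,0) {$\tau(\iota(\hilb{p}{n}))$};
 \node (M) at (6,0) {$\{M(V) \mid V \mbox{ has Hilbert polynomial } p\}$};
 \draw[<->] (H) -- (V);
 \draw[->] (H) -- node[auto]{$\tau\circ\iota$} (TH);
 \draw[->] (V) -- node[auto]{$M$} (M);
 \draw[->>] (TH) -- node[auto]{$s$} (M);
\end{tikzpicture}
\]
There is a unique closed subset $P\subset\tau(\iota(\hilb{p}{n}))$ on which $s$ is bijective. It is a subpolyhedron, cut out by equalities between coordinates. Its local dimension at a point $\eta$ is the largest local dimension of the Hilbert scheme at a scheme $V$ with $M(V)=s(\eta)$.
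\end{thm*}

The tropicalization map $\tau$ takes values in the compact tropical projective space, so that all points of the Hilbert scheme are included. The hypothesis on the residue field can always be met by extending $\K$. In the Pl\"ucker embedding itself, every family has a canonical subpolyhedron on which the map is surjective with finite fibres (theorem \ref{thm:structure}).

The dimension statement also implies that a very general tropical variety remembers almost everything about its lift.

\begin{thm*}{\ref{thm:finite}}
A very general point of the complex in theorem \ref{thm:families} is the tropicalization of only finitely many members of $B$, up to isometry of their fields of definition.
\end{thm*}

We now describe the closest earlier work. For curves, Yu \cite{Yu} proved that the realizable locus is polyhedral. Its dimension has been found in special cases from an explicit realizability criterion, for instance for canonical divisors on abstract tropical curves \cite{MUW}. No such criterion is known for general families, and we neither use nor obtain one. Katz \cite{Ka} showed, using concave hulls of Chow points, that the lifts of one fixed tropical variety form a rigid analytic space.

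Other extra structures have been proposed since \cite{AN}. Tropical schemes and tropical ideals \cite{GG,MR1,MR2} also determine the weights, but they involve infinitely many valuated matroids. The tropical supports of \cite{KH} are closer to our markings. Labelled Gr\"obner fans and complexes are themselves classical \cite{BM,MS}.

Three ideas in the proofs are adapted from elsewhere. Measuring a family by incidence conditions goes back, in tropical geometry, to Mikhalkin \cite{Mi}. Our maximum principle is a polyhedral version of the use of Shilov boundaries in \cite{GRW}. Proving connectedness by cutting down to an irreducible curve follows \cite{BJSST,CP}.

The paper is organized as follows. Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:marked} puts coordinates on markings, compares them with tropical varieties, and proves the structure theorem, except for one lemma. Section \ref{sec:appl} deduces the three theorems above and an enumerative corollary. The postponed lemma is proved in section \ref{sec:max}. Section \ref{sec:examples} shows that markings recover the structures found in both examples of \cite{AN}, and that theorem \ref{thm:main} fails for the Pl\"ucker embedding of $\hilb{9}{3}$.

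\section{Preliminaries}\label{sec:prelim}

\subsection{Tropicalization and stable intersections}

Throughout, $\K$ is algebraically closed, $v:\K^*\to\R$ is a surjective valuation, and $\Delta$ is the residue field. We put $\tau=-v$ and $\tau(0)=-\infty$.

For a finite set $E$, let $\K\PP^E$ be the projective space with coordinates $p_e$, $e\in E$. Applying $\tau$ to the coordinates maps it to the compact space
$$\TPbar^E=\big((\R\cup\{-\infty\})^E\setminus\{(-\infty,\dots,-\infty)\}\big)/\R(1,\dots,1).$$
This is the union of the \defn{strata} $\TP^{E'}=\R^{E'}/\R$, for $\emptyset\neq E'\subset E$.

Let $B\subset\K\PP^E$ be an irreducible closed subvariety, and let $E_B$ index the coordinates that are not identically zero on $B$. We write $B^\circ\subset B$ for the open set where none of these vanishes, and $\Sigma_B=\tau(B^\circ)\subset\TP^{E_B}$.

A \defn{tropical cycle} is a pure dimensional rational polyhedral complex with positive weights satisfying the balancing condition. Stable intersection is denoted by a dot. We use the following standard facts.

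\begin{enumerate}[(F1)]
\item $\Sigma_B$ is the support of a connected tropical cycle of dimension $\dim B$, and $\tau(B)$ is its closure in $\TPbar^E$. See \cite[Thms. 3.3.5 and 6.2.18]{MS} and \cite{CP}.
\item $\Sigma\cdot\Sigma'$ is empty or a tropical cycle whose codimension is the sum of the codimensions. Its support is the union of the sets $\sigma\cap\sigma'$, over the pairs of cells such that $\sigma+\sigma'$ is full dimensional. See \cite[Sec. 3.6]{MS} and \cite{JY}.
\item Let $z$ be a point of multiplicity $\mu$ in a zero dimensional stable intersection. After small translations of the factors, the points of the stable intersection near $z$ have total multiplicity $\mu$. (Near $z$ the factors are fans, and the degree of a stable intersection is invariant under translations.)
\item If $Y,Y'$ are subvarieties of a torus, then $\Trop(Y\cap tY')=\Trop(Y)\cdot\Trop(Y')$ for a Zariski dense set of torus elements $t$ with $\tau(t)=0$. See \cite[Thm. 3.6.1]{MS}.
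\item Consider effective cycles in a torus whose codimensions add up to the dimension of the torus. If their tropicalizations have finite intersection, then the cycles meet properly, and their intersection cycle tropicalizes to the stable intersection. See \cite[Sec. 5]{OP}.
\end{enumerate}

\subsection{The Hilbert scheme and the Chow variety}\label{subsec:embeddings}

In both parameter spaces, each coordinate $p_e$ comes with an \defn{exponent} $a_e\in\Z^r$.

Let $\hilb{p}{n}$ be the Hilbert scheme of subschemes of $\K\PP^n$ with Hilbert polynomial $p$. Fix $m$ at least equal to the Gotzmann number $m_0$ of $p$. If $I$ is the saturated ideal of such a subscheme $V$, then $I_m$ has dimension $q=\binom{n+m}{n}-p(m)$ and determines $V$ \cite{Go}. The Pl\"ucker coordinates $p_J$ of $I_m$ embed the Hilbert scheme in $\K\PP^E$, where $E$ consists of the sets $J$ of $q$ monomials of degree $m$. We let $a_J\in\Z^{n+1}$ be the exponent of the product of the monomials in $J$.

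Let $X$ be an effective cycle of dimension $k$ and degree $d$ in $\K\PP^n$. Its Chow form $R_X(u_0,\dots,u_k)$ is a polynomial in the coefficients of $k+1$ linear forms, vanishing when they have a common zero on $X$ (see \cite[Chaps. 3 and 4]{GKZ}). If $u_1,\dots,u_k$ cut out on $X$ the cycle $x_1+\dots+x_d$, then as a polynomial in $u_0$
\begin{equation}\label{eq:product}
R_X(u_0,u_1,\dots,u_k)=C\,u_0(x_1)\cdots u_0(x_d),\qquad C\in\K^*.
\end{equation}
The coefficients of $R_X$ embed the Chow variety in $\K\PP^E$, where $E$ is a set of monomials in $r=(k+1)(n+1)$ variables. Here $a_e$ is the exponent of the monomial $e$.

\section{Marked Tropical Varieties}\label{sec:marked}

\subsection{Markings and their coordinates}

Fix a finite set $E$ with exponents $a_e\in\Z^r$. A vector $c$ representing a point of $\TPbar^E$ defines a convex function
$$\varphi_c(\omega)=\max_{e\in E}\,(c_e+\langle a_e,\omega\rangle),\qquad\omega\in\R^r.$$
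Its \defn{corner locus} $C(c)$ is the set where it is not differentiable. The \defn{marking} of $c$ is the partial function sending $\omega$ to the index that attains the maximum, defined where this index is unique. The values of the marking are called \defn{visible} indices.

We call $c$ \defn{admissible} if, whenever $e\neq e'$ satisfy $a_e=a_{e'}$ and $c_e,c_{e'}\neq-\infty$, there are $f,f'\in E$ with
\begin{equation}\label{eq:exchange}
a_f\neq a_e,\qquad a_f+a_{f'}=2a_e,\qquad c_e+c_{e'}\leq c_f+c_{f'}.
\end{equation}

Tropicalized Chow points are admissible because their exponents are distinct. For a tropicalized Hilbert point $c$, take $J\neq J'$ and $u\in J\setminus J'$. The Pl\"ucker relations give $u'\in J'\setminus J$ with $c_J+c_{J'}\leq c_{J-u+u'}+c_{J'+u-u'}$. Distinct monomials have distinct exponents, so $c$ is admissible too.

To put coordinates on markings, let $A=\{a_e\mid e\in E\}$. For $a\in A$ define
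$$\hat c(a)=\max\Big\{\sum_{e}\lambda_ec_e\ \Big|\ \sum_e\lambda_ea_e=a\Big\},\qquad
\check c(a)=\max\Big\{\sum_{a'\neq a}\lambda_{a'}\hat c(a')\ \Big|\ \sum_{a'\neq a}\lambda_{a'}a'=a\Big\}.$$
Both maxima are over convex combinations, $a'$ runs through $A\setminus\{a\}$, and we use the conventions $0\cdot(-\infty)=0$ and $\max\emptyset=-\infty$. The concave hull $\hat c(a)=\inf_\omega(\varphi_c(\omega)-\langle a,\omega\rangle)$ depends only on $\varphi_c$. Hence so does $\check c$, and $\check c\leq\hat c$ by concavity. Put
$$\kappa_e(c)=\max\big(c_e,\check c(a_e)\big).$$
The maxima above are attained at vertices of fixed rational polytopes. So each $\kappa_e$ is the maximum of finitely many rational convex combinations of the coordinates, one of which is $c_e$. We obtain a continuous map $\kappa:\TPbar^E\to\TPbar^E$, which sends each stratum piecewise linearly into a single stratum.

\begin{lemma}\label{lem:kappa}
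Let $c,c'$ be admissible.
\begin{enumerate}
\item If two indices attain the maximum in $\varphi_c(\omega)$, then $\omega\in C(c)$.
\item $\varphi_{\kappa(c)}=\varphi_c$.
\item $c$ and $c'$ have the same marking if and only if $\kappa(c)=\kappa(c')$ in $\TPbar^E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is clear if the two indices $e,e'$ have different exponents. Otherwise, adding $2\langle a_e,\omega\rangle$ to the inequality in \eqref{eq:exchange} shows that $f$ attains the maximum too.

(2) This follows from $c_e\leq\kappa_e(c)\leq\hat c(a_e)$.

(3) An exponent $a$ is the gradient of $\varphi_c$ on some open set if and only if $(a,\hat c(a))$ is a vertex of the graph of the concave hull, that is, if and only if $\hat c(a)>\check c(a)$. In that case $c_e=\hat c(a)$ for some $e$ with exponent $a$. If $e'$ is another index with this exponent and $c_{e'}\neq-\infty$, then \eqref{eq:exchange} gives $c_e+c_{e'}\leq2\check c(a)$, so $c_{e'}<\check c(a)$. Thus $e$ is visible and $e'$ is not. It follows that
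$$\kappa_e(c)=\hat c(a_e)>\check c(a_e)\ \mbox{ if $e$ is visible},\qquad\kappa_e(c)=\check c(a_e)\ \mbox{ otherwise}.$$
The marking determines the visible indices and the gradient of $\varphi_c$ on a dense open set. Hence it determines $\varphi_c$ and $\kappa(c)$ up to a constant. Conversely, $\kappa(c)$ determines $\varphi_c$ by (2), then $\check c$, and then the visible index belonging to each gradient.
\end{proof}

We therefore identify a marking with the point $\kappa(c)$. Suppose that all points of an irreducible closed subvariety $B\subset\K\PP^E$ have admissible tropicalization. We put
$$\MM^\circ(B)=\kappa(\Sigma_B),\qquad\MM(B)=\kappa(\tau(B)).$$
The first set is a finite union of polyhedra in one stratum. By (F1) and compactness, the second is its closure.

\subsection{Markings of subschemes}

Let $V$ be a subscheme with saturated ideal $I$ and Hilbert point $x$. For $\omega\in\R^{n+1}$, let $\ini_\omega V\subset\PP^n_\Delta$ be the scheme defined by the initial ideal $\ini_\omega(I)$, where initial forms keep the terms that maximize the tropical polynomial. The \defn{marked tropicalization} $M(V)$ is the function $\omega\mapsto\ini_\omega V$, restricted to those $\omega$ for which $\ini_\omega V$ is defined by monomials.

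The ideal $\ini_\omega(I)$ has the same Hilbert function as $I$ (see \cite[Sec. 3]{AN}), so it agrees with its saturation in degree $m$. The Hilbert point of $\ini_\omega V$ is therefore obtained by rescaling $x$ and reducing it to $\Delta$. Its nonzero coordinates are those $p_J$ for which $\tau(p_J(x))+\langle a_J,\omega\rangle$ is maximal. Thus $M(V)$ is the same datum as the marking of $\tau(x)$, for any $m\geq m_0$.

The marking records only monomial degenerations, and none of these meets the torus when $V\neq\K\PP^n$. Nevertheless it refines the tropical variety. This is a converse to ray shooting \cite{DFS}, which recovers initial cycles from the tropical variety.

\begin{prop}\label{prop:refines}
$M(V)$ determines $\Trop(V)$ and the weights of its maximal cells.
\end{prop}
\begin{proof}
Suppose $M(V)=M(V')$. Fix $\omega$, put $Y=\ini_\omega V$ and $Y'=\ini_\omega V'$, and let $G$ be the dense torus of $\PP^n_\Delta$. By the description of Hilbert points above, the limit of $Y$ under a general one parameter subgroup of $G$ is the monomial scheme $\ini_{\omega+\epsilon u}V$, where $u$ is determined by the subgroup and $\epsilon>0$ is small. So $Y$ and $Y'$ have the same general limits.

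Choose a smooth projective toric variety $W\supset G$ to which the two maps $g\mapsto gY$ and $g\mapsto gY'$ into the Hilbert scheme extend. We get subschemes $\YY,\YY'\subset W\times\PP^n_\Delta$, flat over $W$ and invariant under the diagonal action of $G$. Each fixed point of $W$ is the limit of a general one parameter subgroup, so $\YY$ and $\YY'$ have the same fibre over it.

For a torus acting on a smooth projective variety over an algebraically closed field, restriction to the fixed locus is injective in equivariant $K$-theory \cite[Sec. 5]{VV}. By flatness, the restriction of $[\OO_{\YY}]$ to a fibre over $W$ is the class of the fibre of $\YY$. Hence $[\OO_{\YY}]=[\OO_{\YY'}]$ on $W\times\PP^n_\Delta$.

Let $Z=\YY\cap(W\times\{1\})$, and define $Z'$ likewise. The automorphism $(w,g)\mapsto(g^{-1}w,g)$ of $W\times G$ identifies $\YY\cap(W\times G)$ with $Z\times G$. Restricting our equality of classes to $W\times\{1\}$ therefore gives $[\OO_Z]=[\OO_{Z'}]$. So $Z$ and $Z'$ have the same Hilbert polynomial for an ample bundle on $W$. By flatness, all associated points of $Z$ lie in $G$. Thus $Z$ is the scheme theoretic closure of
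$$Z\cap G=\{g\mid1\in gY\}=(Y\cap G)^{-1}.$$

Now $\omega\in\Trop(V)$ if and only if $Y\cap G\neq\emptyset$, that is, if and only if this Hilbert polynomial is nonzero. Hence $\Trop(V)=\Trop(V')$. If $\omega$ is a general point of a maximal cell, then $Y\cap G$ is a union of cosets of the subtorus attached to the cell, and the weight is the sum of their multiplicities \cite[Sec. 3.4]{MS}. The closures in $W$ of all cosets of this subtorus have the same degree. So $\deg Z=\deg Z'$ gives the equality of the weights.
\end{proof}

\subsection{Markings of cycles}

For Chow points, the marking is exactly the weighted tropical variety. It matters that each of the $k+1$ linear forms has its own tropical parameter: Fink \cite{Fi} showed that the Chow polytope, which corresponds to equal parameters, does not determine the tropical variety. See \cite{Tr} for a related question on the Grassmannian.

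\begin{prop}\label{prop:chow}
Let $X,X'$ be effective cycles of dimension $k$ and degree $d$, with no component in a coordinate hyperplane. Their tropicalized Chow points have the same marking if and only if $\Trop(X)=\Trop(X')$ as weighted complexes.
\end{prop}
\begin{proof}
Write $\varphi_X(\omega_0,\dots,\omega_k)$, with $\omega_i\in\R^{n+1}$, for the function defined by the tropicalized Chow point of $X$. As the exponents are distinct, the markings agree if and only if $\varphi_X-\varphi_{X'}$ is constant. Let $L_\omega\subset\TP^n$ be the tropical hyperplane with coefficients $\omega$.

For general $\omega_1,\dots,\omega_k$, the set $\Trop(X)\cap L_{\omega_1}\cap\dots\cap L_{\omega_k}$ is finite. Choose linear forms $u_i$ with $\tau(u_i)=\omega_i$, general enough that they have no common zero on $X$ outside the torus, and that no cancellation of leading terms occurs in the coefficients of $R_X(\,\cdot\,,u_1,\dots,u_k)$. By \eqref{eq:product} and (F5),
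\begin{equation}\label{eq:tropproduct}
\varphi_X(\omega_0,\dots,\omega_k)=C+\sum_{j=1}^d\max_i\,(\omega_{0,i}+\xi_{j,i}),
\end{equation}
where $C$ does not depend on $\omega_0$, and $[\xi_1]+\dots+[\xi_d]$ is the tropical cycle
$$D_X=\Trop(X)\cdot L_{\omega_1}\cdots L_{\omega_k}.$$

If $\Trop(X)=\Trop(X')$, then \eqref{eq:tropproduct} and continuity show that $\varphi_X-\varphi_{X'}$ is independent of $\omega_0$. By symmetry it is independent of every $\omega_i$, so it is constant.

Conversely, suppose that it is constant. At a general $\omega_0$, the derivative of \eqref{eq:tropproduct} with respect to $\omega_{0,0}$ counts the $j$ such that $\xi_{j,i}-\xi_{j,0}<\omega_{0,0}-\omega_{0,i}$ for all $i\geq1$. This is the distribution function of the measure $D_X$, so $D_X=D_{X'}$.

Take a $k$-cell $\sigma$ of a common subdivision of the two tropical varieties, an interior point $y\in\sigma$, and general $\omega_1,\dots,\omega_k$ close to $-y$. By (F3), the mass of $D_X$ near $y$ is $\delta$ times the weight of $\sigma$ in $\Trop(X)$ (possibly zero). Here $\delta$ is the degree of the stable intersection of the affine span of $\sigma$ with $k$ copies of $L_{-y}$. The cells of $L_{-y}$ all contain $y$, and they are parallel to all the hyperplanes $\xi_i=\xi_{i'}$, so $\delta>0$ by repeated use of (F2). Hence the two weights of $\sigma$ agree.
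\end{proof}

\subsection{The structure theorem}

Let $B\subset\K\PP^E$ be an irreducible closed subvariety of dimension $b$, all of whose points have admissible tropicalization. Subdivide $\Sigma_B$ so that $\kappa$ is affine on each cell. Let $P_B$ be the union of the closed $b$-cells on which $\kappa$ is injective. This set does not depend on the subdivision. At this stage it is not clear that it is nonempty.

For $\omega\in\R^r$ consider the tropical hyperplane
$$H_\omega=\{c\in\TP^{E_B}\mid\mbox{two indices attain the maximum in }\varphi_c(\omega)\}.$$
Changing $\omega$ translates $H_\omega$. By lemma \ref{lem:kappa},
\begin{equation}\label{eq:incidence}
c\in\Sigma_B\cap H_\omega\ \Longrightarrow\ \omega\in C(\kappa(c)).
\end{equation}
We say that a property holds for a \defn{general} tuple of vectors if it holds outside a finite union of polyhedra of positive codimension.

\begin{lemma}\label{lem:count}
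Let $Z$ be a finite union of polyhedra in a stratum of $\TPbar^E$, and let $j\geq\dim Z$. For general $(\omega_1,\dots,\omega_j)$, only finitely many $T\in Z$ satisfy $\omega_1,\dots,\omega_j\in C(T)$. If $j>\dim Z$, none does.
\end{lemma}
\begin{proof}
The tuples $(T,\omega_1,\dots,\omega_j)$ with $T\in Z$ and $\omega_i\in C(T)$ form a finite union of polyhedra, of dimension at most $\dim Z+j(r-1)$. Project it to $\R^{jr}$.
\end{proof}

\begin{thm}\label{thm:structure}
The map $\kappa:P_B\to\MM^\circ(B)$ is surjective, with finite fibres. The set $\MM^\circ(B)$ is the support of a polyhedral complex of pure dimension $b$, connected through codimension one.
\end{thm}
\begin{proof}
Put $\Sigma=\Sigma_B$ and let $T\in\MM^\circ(B)$. Lemma \ref{lem:max}, proved in section \ref{sec:max}, provides $z\in\Sigma$ and $\omega_1,\dots,\omega_b$ such that
\begin{equation}\label{eq:key}
\kappa(z)=T,\qquad z\in\Sigma\cdot H_{\omega_1}\cdots H_{\omega_b}.
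\end{equation}
Let $U$ be the union of the cells of $\Sigma$ containing $z$. By (F3), the set $U\cap H_{\omega'_1}\cap\dots\cap H_{\omega'_b}$ is nonempty for all tuples $(\omega'_i)$ near $(\omega_i)$. By \eqref{eq:incidence} and lemma \ref{lem:count}, this forces $\dim\kappa(U)\geq b$. So $z$ lies in a $b$-cell on which $\kappa$ is injective. This proves surjectivity and purity, and the fibres are finite by the definition of $P_B$.

Suppose now that $b\geq1$ and that $\MM^\circ(B)$ is not connected through codimension one. Then it is a union $\MM_1\cup\MM_2$ of two nonempty unions of closed $b$-cells, and $Z=\MM_1\cap\MM_2$ has dimension at most $b-2$. The sets $U_\nu=\Sigma\cap\kappa^{-1}(\MM_\nu\setminus Z)$, for $\nu=1,2$, are disjoint and open in $\Sigma$.

Apply \eqref{eq:key} to a point of $\MM_\nu\setminus Z$, use (F3), and drop the last hyperplane. We get a nonempty open set of tuples $(\omega^\nu_1,\dots,\omega^\nu_{b-1})$ for which $\Sigma\cdot H_{\omega^\nu_1}\cdots H_{\omega^\nu_{b-1}}$ meets $U_\nu$. Choose a general pair of such tuples, and put
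$$\Gamma=\Sigma\cdot(H_{\omega^1_1}+H_{\omega^2_1})\cdots(H_{\omega^1_{b-1}}+H_{\omega^2_{b-1}}).$$
Then $\Gamma$ meets both $U_1$ and $U_2$. Expanding the product writes $\Gamma$ as a union of $2^{b-1}$ stable intersections. Each of them avoids $\kappa^{-1}(Z)$, by \eqref{eq:incidence} and lemma \ref{lem:count}. Hence $\Gamma\subset U_1\cup U_2$, and $\Gamma$ is disconnected.

On the other hand, $\Gamma$ is the tropicalization of an irreducible curve. To see this, let $Y$ be an irreducible closed subvariety of $B^\circ$ of dimension at least two. By Bertini's theorem \cite[Thm. 6.3]{Jo}, there is a dense open set $\Omega$ of quadrics $Q$ in $\K\PP^{E_B}$ for which $Y\cap Q$ is irreducible. The quadrics whose coefficients have prescribed valuations are Zariski dense, so some $Q\in\Omega$ has tropicalization $H_{\omega^1_i}+H_{\omega^2_i}$. The torus elements $t$ with $tQ\in\Omega$ form a nonempty open set. By (F4), for one of them the irreducible variety $Y\cap tQ$ has tropicalization $\Trop(Y)\cdot(H_{\omega^1_i}+H_{\omega^2_i})$. Starting from $B^\circ$ and doing this for $i=1,\dots,b-1$, we obtain the curve. By (F1), $\Gamma$ is connected, a contradiction.
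\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Families of tropical varieties}

\begin{thm}\label{thm:families}
Let $B$ be an irreducible closed subvariety of dimension $b$ of a Chow variety of $\K\PP^n$, whose general member has no component in a coordinate hyperplane. Then $\kappa\circ\tau$ identifies the set of weighted tropicalizations of the members of $B^\circ$ with a polyhedral complex of pure dimension $b$, connected through codimension one. The same holds for every irreducible closed subvariety of $\hilb{p}{n}$ and its marked tropicalizations.
\end{thm}
\begin{proof}
A cycle has a component in $\{x_i=0\}$ exactly when all monomials divisible by $u_{0,i}^d$ have coefficient zero in its Chow form. So no member of $B^\circ$ has such a component. By proposition \ref{prop:chow} and lemma \ref{lem:kappa}, the set in question is $\MM^\circ(B)$. For Hilbert schemes, lemma \ref{lem:kappa} gives the same identification. Now apply theorem \ref{thm:structure}.
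\end{proof}

The subpolyhedron $P_B$ also carries the enumerative geometry of the family. Let $B$ be as above in a Chow variety of $k$-cycles. Consider linear subspaces $N_1,\dots,N_b$, each given by $k+1$ linear forms, and let $\omega_i\in\R^r$ be the tropicalization of the coefficients of the forms defining $N_i$.

\begin{cor}
Suppose that $(\omega_1,\dots,\omega_b)$ is general. Then every member of $B$ that meets all the $N_i$ has its tropicalized Chow point in $P_B$. The number of these members over a point $z$, counted with multiplicity, is the multiplicity of $z$ in $\Sigma_B\cdot H_{\omega_1}\cdots H_{\omega_b}$.
\end{cor}
\begin{proof}
Meeting $N_i$ is a linear condition on the Chow form, with tropicalization $H_{\omega_i}$. The set $B\setminus B^\circ$ is a finite union of sets $(B')^\circ$ with $\dim B'<b$. So the markings coming from $B\setminus B^\circ$ or from $\Sigma_B\setminus P_B$ lie in finitely many polyhedra of dimension less than $b$. By \eqref{eq:incidence} and lemma \ref{lem:count}, all solutions lie in $B^\circ$, and $\Sigma_B\cap H_{\omega_1}\cap\dots\cap H_{\omega_b}$ is a subset of $P_B$ with finite image under $\kappa$. This set is therefore finite, and (F5) applies.
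\end{proof}

\subsection{Very general tropical varieties}

Let $B$ be as in theorem \ref{thm:structure}, and choose a countable algebraically closed subfield $\F\subset\K$ over which it is defined. Put $\Lambda=v(\F^*)$. We call $T\in\MM^\circ(B)$ \defn{very general} if $b$ of the differences between its finite coordinates are linearly independent over $\Q$ in $\R/\Lambda$.

On each $b$-cell, $b$ such differences form an affine coordinate system, so the condition holds outside countably many hyperplanes. Since $\MM^\circ(B)$ is pure of dimension $b$, \emph{the very general points are dense in $\MM(B)$}.

For $x\in\K\PP^E$, let $\F(x)\subset\K$ be the field generated by the ratios of its coordinates. We say that $x$ and $x'$ are \defn{isometric} if there is an isomorphism of valued fields $\F(x)\to\F(x')$ over $\F$ that sends $x$ to $x'$.

\begin{lemma}\label{lem:abhyankar}
Let $T$ be very general. Suppose that $\kappa(\tau(x))=T$ and that $\F(x)$ has transcendence degree at most $b$ over $\F$. Then the transcendence degree is $b$, and the residue field of $\F(x)$ is algebraic over that of $\F$.
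\end{lemma}
\begin{proof}
The differences between coordinates of $T$ are rational multiples of values of elements of $\F(x)$. So $v(\F(x)^*)/\Lambda$ has rational rank at least $b$. By Abhyankar's inequality \cite[Thm. 3.4.3]{EP}, this rank plus the transcendence degree of the residue extension is at most the transcendence degree of $\F(x)$.
\end{proof}

\begin{thm}\label{thm:finite}
If $T\in\MM^\circ(B)$ is very general, the points $x\in B$ with $\kappa(\tau(x))=T$ fall into finitely many isometry classes.
\end{thm}
\begin{proof}
By lemma \ref{lem:abhyankar}, each such $x$ is a generic point of $B$ over $\F$. It induces a valuation on the function field $\F(B)$, which determines its isometry class.

Fix $b$ independent differences $\delta_1,\dots,\delta_b$ of coordinates of $T$. Let $N$ be a common denominator of the convex combinations defining $\kappa$. For each $x$ there are ratios $f_1,\dots,f_b$ of monomials of degree $N$ with $\tau(f_i(x))=N\delta_i$, and there are only finitely many such tuples of ratios. As these values are independent modulo $\Lambda$, distinct terms of a polynomial in the $f_i$ over $\F$ have distinct values. So the $f_i$ are algebraically independent, and the valuation on $\F(f_1,\dots,f_b)$ is determined. It has finitely many extensions to the finite extension $\F(B)$.
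\end{proof}

\subsection{The subpolyhedron of the tropicalized Hilbert scheme}

Let $\MM_p=\kappa(\tau(\hilb{p}{n}))$ be the compact space of all marked tropicalizations with Hilbert polynomial $p$. It is the union of the sets $\MM(B)$, where $B$ runs through the irreducible components of the Hilbert scheme. These components are defined over the algebraic closure $\F$ of the prime field of $\K$, and we use this $\F$ from now on.

Assume that some $\gamma\in\K$ has valuation zero and residue transcendental over the prime field of $\Delta$. The \defn{mixing} of a list $f_1,\dots,f_\ell$ is the list
$$f_i^\gamma=\sum_{j=1}^\ell\gamma^{ij}f_j,\qquad i=1,\dots,\ell.$$

\begin{lemma}\label{lem:mixing}
For $f_1,\dots,f_\ell\in\K$ we have $\max_i\tau(f^\gamma_i)=\max_j\tau(f_j)$. Suppose moreover that the ratios of the $f_j$ lie in a subfield whose residue field is algebraic over the prime field of $\Delta$. Then every $\tau(f_i^\gamma)$ equals this maximum.
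\end{lemma}
\begin{proof}
The Vandermonde matrix $(\gamma^{ij})$ is invertible over the valuation ring, which gives the first claim. For the second, we may assume that not all $f_j$ vanish, and divide by one with $\tau(f_j)$ maximal. The residue of $f_i^\gamma$ is then a nonzero polynomial with algebraic coefficients, evaluated at the residue of $\gamma$. So it is nonzero.
\end{proof}

Choose $N\geq1$ and finite sets $S_e$ of monomials of degree $N$ in the Pl\"ucker coordinates, with $p_e^N\in S_e$, such that
$$N\kappa_e(\tau(x))=\max_{f\in S_e}\tau(f(x)).$$
Let $(y_{e,i})_i$ be the mixing of the list $S_e$, and let $(z_l)_l$ be the mixing of the list of all Pl\"ucker coordinates. Define
$$\iota(x)=\big[\,y_{e,i}(x)\,z_l(x)\,\big]_{e,i,l}.$$
The $z_l$ are a system of linear coordinates, and the $y_{e,i}$ have no common zero. So $\iota$ is the graph of a morphism followed by a Segre embedding, and it is a closed embedding.

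\begin{thm}\label{thm:main}
Suppose that $\Delta$ is not algebraic over its prime field. There is a continuous surjection $s:\tau(\iota(\hilb{p}{n}))\to\MM_p$ that sends $\tau(\iota(x))$ to the marked tropicalization of the scheme with Hilbert point $x$. Put
$$P=\{\eta\in\tau(\iota(\hilb{p}{n}))\mid\eta_{e,i,l}\mbox{ depends only on }e\}.$$
\begin{enumerate}
\item The map $s:P\to\MM_p$ is a homeomorphism.
\item Every closed subset that $s$ maps onto $\MM_p$ contains $P$. So $P$ is the only closed subset on which $s$ is bijective.
\item The local dimension of $P$ at $\eta$ is the maximum of $\dim_x\hilb{p}{n}$ over the points $x$ with marking $s(\eta)$.
\end{enumerate}
\end{thm}
\begin{proof}
Define $s(\eta)_e=\frac1N\max_{i,l}\eta_{e,i,l}$. This map is continuous, and $s(\tau(\iota(x)))=\kappa(\tau(x))$ by the first part of lemma \ref{lem:mixing}. It is clearly injective on the compact set $P$.

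We claim that $s^{-1}(T)\subset P$ for a dense set of points $T\in\MM_p$. Let $U\subset\MM_p$ be open and nonempty. Among the components $B$ of the Hilbert scheme with $\MM(B)\cap U\neq\emptyset$, take one of largest dimension $b$. By density, $U$ contains a very general point $T$ of $\MM^\circ(B)$. Let $x$ be any Hilbert point with marking $T$. A component through $x$ has dimension at most $b$, so $\F(x)$ has transcendence degree at most $b$ over $\F$. By lemma \ref{lem:abhyankar}, the residue field of $\F(x)$ is algebraic over the prime field of $\Delta$. By lemma \ref{lem:mixing}, $\tau(y_{e,i}(x))$ does not depend on $i$, and $\tau(z_l(x))$ does not depend on $l$. Hence $\tau(\iota(x))\in P$, which proves the claim.

It follows that $s(P)$ is compact and dense in $\MM_p$, which gives (1). For the points $T$ of the claim, $s^{-1}(T)$ is a single point of $P$, and by (1) these points are dense in $P$. A subset mapping onto $\MM_p$ contains all of them, which gives (2).

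Finally, by theorem \ref{thm:structure}, each $\MM(B)$ is the closure of a complex of pure dimension $\dim B$. The added points lie in finitely many sets $\MM^\circ(B')$ of smaller dimension. So the local dimension of $\MM_p$ at $T$ is the largest dimension of a component $B$ with $T\in\MM(B)$. This is (3).
\end{proof}

\section{A maximum principle}\label{sec:max}

It remains to prove lemma \ref{lem:max}, which was used in theorem \ref{thm:structure}. We keep the notation of that theorem. The idea is to make the invisible coordinates as large as possible without changing the marking.

\subsection{Balanced fans}

\begin{lemma}\label{lem:halfspace}
Let $\Phi$ be a fan that is a tropical cycle of positive dimension. No linear function is strictly negative on $\Phi\setminus\{0\}$.
\end{lemma}
\begin{proof}
By (F2), stable intersection with general rational linear hyperplanes gives a balanced fan of dimension one inside $\Phi$. A positive combination of its ray generators is zero.
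\end{proof}

\subsection{Proof of lemma \ref{lem:max}}

\begin{lemma}\label{lem:max}
For every $T\in\MM^\circ(B)$ there are $z\in\Sigma_B$ and $\omega_1,\dots,\omega_b\in\R^r$ such that $\kappa(z)=T$ and $z\in\Sigma_B\cdot H_{\omega_1}\cdots H_{\omega_b}$.
\end{lemma}
\begin{proof}
Fix a vector $\tilde T$ representing $T$. Let $F\subset\R^{E_B}$ be the set of vectors $c$ that represent a point of $\Sigma_B$ and satisfy $\kappa(c)=\tilde T$. It is a nonempty finite union of closed polyhedra, and $c_e\leq\kappa_e(c)=\tilde T_e$ on it. So these polyhedra have vertices, and their recession cones lie in the nonpositive orthant. Choose a linear function $\lambda$ with positive coefficients that takes distinct values at their finitely many vertices. Then $\lambda$ attains its maximum on $F$ at a unique point $z$.

We show that if $\Sigma'\subset\Sigma_B$ is a tropical cycle of positive dimension containing $z$, then $z\in\Sigma'\cdot H_\omega$ for some $\omega$. Applying this $b$ times, starting from $\Sigma_B$, proves the lemma.

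Let $E_\omega\subset E_B$ be the set of indices attaining the maximum in $\varphi_z(\omega)$, and let $E^*=\bigcup_\omega E_\omega$. For distinct $e,f\in E_\omega$, the hyperplane $H_\omega$ has a maximal cell through $z$ on which $c_e-c_f$ is constant. If $c_e-c_f$ is not constant on some cell of $\Sigma'$ through $z$, then $z\in\Sigma'\cdot H_\omega$ by (F2), and we are done.

Suppose then that $c_e-c_f$ is constant on $\Sigma'$ near $z$ whenever $e$ and $f$ lie in a common $E_\omega$. The nonempty closed sets $\{\omega\mid e\in E_\omega\}$, for $e\in E^*$, form a finite cover of the connected space $\R^r$. So any two elements of $E^*$ are joined by a chain of such pairs. Consequently, each point of $\Sigma'$ near $z$ has a representative $c$, close to $z$, with $c_e=z_e$ for all $e\in E^*$.

For $e\in E_B\setminus E^*$, the function $\varphi_z(\omega)-z_e-\langle a_e,\omega\rangle$ is positive and piecewise affine with finitely many pieces. It therefore has a positive minimum. So if $c$ is close enough to $z$, the index $e$ never attains the maximum in $\varphi_c$. Hence $\varphi_c=\varphi_z$ with the same maximizing indices, and $c\in F$ by lemma \ref{lem:kappa}.

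Thus the star of $\Sigma'$ at $z$ is a balanced fan of positive dimension in the subspace $\{y\mid y_e=0\mbox{ for }e\in E^*\}$. By the choice of $z$, the function $\lambda$ is negative on its nonzero vectors. This contradicts lemma \ref{lem:halfspace}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Linear spaces and hypersurfaces}

For the Grassmannian take $m=1$. The exponents $a_J$ are distinct and in convex position, so $\kappa$ is the identity. We recover the tropical Grassmannian of \cite{SS}.

For hypersurfaces of degree $d$ take $m=d$. The Hilbert point is the defining polynomial. Its marking is equivalent to the weighted tropical hypersurface, and $\kappa$ replaces the coefficients by their concave hull. If $B$ is the whole linear system, then $P_B$ is the closure of the set where every monomial is visible. This is the subpolyhedron found in \cite[Sec. 6.1]{AN}.

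\subsection{Double points in the plane}

Let $B\cong\K\PP^1$ be the family of schemes of length two supported at a fixed point of the torus of $\K\PP^2$. After rescaling, the point is $[1:1:1]$, and a scheme is given by a tangent vector $\theta\in\K^3/\K(1,1,1)$. Take $m=2$. If $J$ omits the monomials with exponents $u$ and $u'$, then $p_J=\pm\langle u-u',\theta\rangle$. Up to constants, these are the three forms $\theta_i-\theta_j$ and the three forms $2\theta_i-\theta_j-\theta_l$. When $\Delta$ has characteristic zero, they give the six rays of $\Sigma_B$ computed in \cite[Sec. 6.2]{AN}.

Let $\omega$ be general, with smallest coordinate $\omega_i$. The initial scheme is supported at the $i$-th coordinate point. Its ideal omits $x_i^2$ and $x_ix_j$, where $j\neq i$ maximizes $\tau(\theta_i-\theta_j)-\omega_j$. So the marking records exactly the tropicalization of the equation
$$(\theta_1-\theta_2)x_0+(\theta_2-\theta_0)x_1+(\theta_0-\theta_1)x_2$$
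of the tangent line. This is the datum that Alessandrini and Nesci proposed to add. The subpolyhedron $P_B$ consists of the three rays along which the tropical tangent line moves.

\subsection{Nine points in space}

We show that no closed subset of $\tau(\hilb{9}{3})$, in the Pl\"ucker embedding, maps bijectively onto the space of markings. By compactness, such a subset would give a continuous section $\sigma$ of $\kappa$.

Work in an affine chart with coordinates $x,y,z$, and put $\mm=(x,y,z)$. Let $Q$ be the ideal spanned by all monomials of degree at least three other than $xyz$. Consider the ideals of colength nine
$$I_t=(x^2+y^2,\ xyz-tz^2)+Q,\qquad I'_a=(x^2+axy+y^2)+\mm^3.$$
The ideals $I_0=I'_0$ and $I'_1$ have the same marking $T$.

Let $V$ be any scheme with the same marking as one of the ideals $I_t$ or $I'_a$. All its monomial degenerations are supported at the origin, so $V$ is too. Let $I\subset\K[x,y,z]$ be its ideal. Consider the initial monomials of $I$ at $\omega+L(1,1,1)$, for general $\omega\in\R^3$. For $L\ll0$, those of degree at least $j$ are the initial monomials of $I\cap\mm^j$. For $L\gg0$, those of degree at most $j$ are the initial monomials of the elements of $I$ of degree at most $j$. The first statement gives $\mm^4\subset I\subset\mm^2$. The two statements then determine the markings of the spaces of quadratic forms and of cubic forms contained in $I$.

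Suppose that $I$ has the marking of $I'_a$, with $\tau(a)>0$. Then $I=(g)+\mm^3$ for a quadratic form $g$ in $x,y$. All three of its coefficients are visible, so $I$ and $I'_a$ have the same tropicalized Hilbert point. Letting $\tau(a)$ tend to $0$, we see that $\sigma(T)$ is the tropicalized Hilbert point of $I'_1$.

Suppose instead that $I$ has the marking of $I_t$, with $t\neq0$. Then $I\cap\mm^3=Q$, and $I$ contains a form $g=\alpha x^2+\beta xy+\delta y^2$ with $\alpha\delta\neq0$. Since $zg\in Q$, we get $\beta=0$. Let $J$ be the set omitting the nine monomials of degree at most two other than $xy$. These nine monomials are dependent modulo $I$, so $p_J$ vanishes at $I$. Letting $\tau(t)$ tend to $-\infty$, we get $\sigma(T)_J=-\infty$. But the nine monomials are a basis modulo $I'_1$, a contradiction.

So the change of embedding in theorem \ref{thm:main} cannot be avoided. The example uses points at infinity of the tropicalized Hilbert scheme. We do not know whether $\kappa:P_B\to\MM^\circ(B)$ can fail to be injective when $B$ is a whole component.

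\end{document}
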